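\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\SVD}{\operatorname{SVD}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bbO}{\mathbb O}
\newcommand{\M}{\mathbb M}
\newcommand{\ttm}{\mathtt m}
\newcommand{\ttr}{\mathtt r}
\newcommand{\ttR}{\mathtt R}
\newcommand{\bX}{\mathbf X}
\newcommand{\bb}{\overline{\mathbf b}}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
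\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\oE}{\overline{\mathcal E}}
\newcommand{\hE}{\widehat{\mathcal E}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{As}[Th]{Assumption}

\title{A Short Proof of Dimension-free Bounds\\
for Covariance Estimation with Tensor-Train Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study estimation of a covariance matrix which is close to a sum of double Kronecker products in the tensor train format. Patarusau, Puchkin, Rakhuba, and Noskov proved a dimension-free bound on the Frobenius error of an iterative estimator in this model. We give a short elementary proof of a stronger statement: one of the two singular value conditions is dropped, both remainder terms disappear after one iteration, and the constants decrease. The iterations are handled all at once, because they never increase the least squares residual. The noise is handled by normalizing the empirical process and applying the Cauchy--Schwarz inequality twice.
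\end{abstract}

\section{Introduction}

Let $\bX_1, \dots, \bX_n$ be independent copies of a centered random vector $\bX \in \R^d$ with an unknown covariance matrix $\Sigma = \E \bX \bX^\top$. In high dimensions, one can improve on the sample covariance
\[
    \widehat\Sigma = \frac1n \sum_{i = 1}^n \bX_i \bX_i^\top
\]
by using the structure of $\Sigma$. For matrix-valued data, \citet{werner08} modelled $\Sigma$ by a Kronecker product, and \citet{tsiligkaridis13} by a short sum of such products. In both cases, a permutation of the entries turns $\Sigma$ into a low-rank matrix. \citet{puchkin24} showed that the estimation error is then governed by effective ranks rather than by the ambient dimension.

\citet*{patarusau25} carried this program over to three-way data. For $d = pqr$, they considered covariance matrices close to
\begin{equation}
    \label{eq:model}
    \sum_{j = 1}^J \sum_{k = 1}^K U_j \otimes W_{jk} \otimes V_k,
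    \qquad U_j \in \R^{p \times p}, \quad W_{jk} \in \R^{q \times q}, \quad V_k \in \R^{r \times r}.
\end{equation}
Once its entries are permuted, \eqref{eq:model} becomes a tensor with tensor train (TT) ranks at most $(J, K)$ \citep{oseledets11}. Their estimator, HardTTh, is a version of the higher-order orthogonal iteration (HOOI) of \citet{delathauwer00}, and their main theorem is a dimension-free bound on its error. The proof has two long parts. The first one follows \citet{zhang18}: it applies Wedin's theorem at each iteration and solves a coupled recursion for the errors of two singular subspaces. The second one controls the six noise functionals that come out of this analysis, by means of two PAC-Bayesian arguments with truncated Gaussian posteriors. We are not aware of another proof of that theorem.

The closest deterministic result is due to \citet{luo21}. They bounded the error of HOOI by the largest correlation of the noise with a low-rank tensor of unit norm, and showed that one iteration gives the optimal order. Their analysis also follows the subspaces through the iterations, and it needs a strong signal in every low-rank mode. \citet{kumar25} proved a bias-variance bound for a one-step method under i.i.d.\ noise and spectral gaps in all modes. Neither work gives a dimension-free bound for the noise of a sample covariance.

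\paragraph{Contribution.} We prove the main theorem of \citet{patarusau25} from scratch and in a stronger form. There are two simplifications. First, we estimate only one angle between subspaces, at the very first SVD. The rest of the algorithm is covered by two uses of the basic inequality for least squares. This removes the recursion, the remainder terms, one of the hypotheses, and four of the six noise functionals. Second, the two remaining functionals are instances of one concentration inequality. We prove it by dividing the process by its natural scale before changing the measure, so that no posterior has to be truncated. Apart from elementary probability, we use only textbook properties of singular values.

\paragraph{Paper structure.} Section~\ref{sec:main} recalls the estimator, states the result, and compares it with earlier work. The proofs are in the Appendix. The estimator is unchanged, so we refer to \citet{patarusau25} for experiments.

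\paragraph{Notation.} We write $[m] = \{1, \dots, m\}$ and $(d_1, d_2, d_3) = (p^2, q^2, r^2)$. The symbol $\|\cdot\|$ means the Euclidean norm of a vector or the operator norm of a matrix, while $\|\cdot\|_\F$ and $\langle \cdot, \cdot \rangle$ are the Frobenius norm and inner product. Let $\bbO_{m, k} = \{U \in \R^{m \times k} : U^\top U = I_k\}$. For a matrix $M$ with $m$ rows, $\sigma_k(M)$ is its $k$-th largest singular value (zero if $k > \rank M$), and $\SVD_k(M) \in \bbO_{m, k}$ consists of $k$ leading left singular vectors, with ties broken arbitrarily. The columns of the unfolding $\ttm_s(\cA)$ are the mode-$s$ fibers of a tensor $\cA$. The mode product is defined by $\ttm_s(\cA \times_s M) = M \ttm_s(\cA)$.

Coordinates of $\R^d = \R^p \otimes \R^q \otimes \R^r$ are indexed by triples $i = (i_1, i_2, i_3)$. The rearrangement $\cR : \R^{d \times d} \to \R^{d_1 \times d_2 \times d_3}$ is the Frobenius isometry
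\[
    \cR(M)_{(i_1, j_1), (i_2, j_2), (i_3, j_3)} = M_{ij}.
\]
For $S \subseteq [3]$, the partial trace $\Tr_S(\Sigma)$ is obtained from $\Sigma_{ij}$ by setting $i_s = j_s$ for all $s \in S$ and summing over these indices. With $\tau_S = \|\Tr_S(\Sigma)\|$, the effective dimensions of \citet{patarusau25} are
\[
    \ttr_1 = \max\left\{ \frac{\tau_1}{\|\Sigma\|}, \frac{\tau_{12}}{\tau_2} \right\}, \quad
    \ttr_2 = \max\left\{ \frac{\tau_2}{\|\Sigma\|}, \frac{\tau_{23}}{\tau_3} \right\}, \quad
    \ttr_3 = \max\left\{ \frac{\tau_3}{\|\Sigma\|}, \frac{\tau_{13}}{\tau_1}, \frac{\tau_{123}}{\tau_{12}} \right\}.
\]
Multiplying these ratios, we get the only property of them that we need:
\begin{equation}
    \label{eq:traces}
    \|\Tr_S(\Sigma)\| \le \|\Sigma\| \prod_{s \in S} \ttr_s \quad \text{for all } S \subseteq [3].
\end{equation}

\section{Main results}
\label{sec:main}

Fix $J \in [d_1]$ and $K \in [d_3]$. The operator $\cR$ maps the matrices \eqref{eq:model} onto the set
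\begin{align*}
    \M & = \left\{ \cA \in \R^{d_1 \times d_2 \times d_3} : \rank \ttm_1(\cA) \le J, \ \rank \ttm_3(\cA) \le K \right\} \\
    & = \left\{ \cW \times_3 V \times_1 U : U \in \bbO_{d_1, J}, \ V \in \bbO_{d_3, K}, \ \cW \in \R^{J \times d_2 \times K} \right\}.
\end{align*}
Let $\cT^* = \cW^* \times_3 V^* \times_1 U^*$ be any element of $\M$, for instance, a best approximation of $\cR(\Sigma)$. We observe
\[
    \cY = \cR(\widehat\Sigma) = \cT^* + \cE, \qquad \cE = \oE + \hE,
\]
where $\oE = \cR(\Sigma) - \cT^*$ is the misspecification and $\hE = \cR(\widehat\Sigma - \Sigma)$ is the sampling noise. The estimator is $\widetilde\Sigma = \cR^{-1}(\widehat\cT)$, with $\widehat\cT$ computed by Algorithm~\ref{alg}.

\begin{algorithm}[ht]
\caption{HardTTh \citep{patarusau25}}
\label{alg}
\begin{algorithmic}
\State \textbf{Input:} tensor $\cY$, ranks $(J, K)$, number of iterations $T$
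\State $\widehat U_0 \gets \SVD_J(\ttm_1(\cY))$, \quad $\widehat V_0 \gets \SVD_K(\ttm_3(\cY \times_1 \widehat U_0^\top))$
\For{$t = 1, \dots, T$}
    \State $\widehat U_t \gets \SVD_J(\ttm_1(\cY \times_3 \widehat V_{t - 1}^\top))$, \quad $\widehat V_t \gets \SVD_K(\ttm_3(\cY \times_1 \widehat U_t^\top))$
\EndFor
\State \textbf{Output:} $\widehat\cT = \cY \times_3 \widehat V_T \widehat V_T^\top \times_1 \widehat U_T \widehat U_T^\top$
\end{algorithmic}
\end{algorithm}

The distributional assumption is the same as in \citet{puchkin24} and \citet{patarusau25}.

\begin{As}
\label{as}
For some $\omega > 0$, the vector $\bxi = \Sigma^{-1/2} \bX$ obeys
\[
    \log \E \exp\left\{ \bxi^\top N \bxi - \Tr(N) \right\} \le \omega^2 \|N\|_\F^2
    \quad \text{whenever } N \in \R^{d \times d}, \ \|N\|_\F \le 1 / \omega.
\]
\end{As}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|}
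\hline
Variable & Expression \\
\hline
$\bb$ & $\|\oE\|_\F + 5 \sqrt J \, \|\ttm_1(\oE)\| + 5 \sqrt K \, \|\ttm_3(\oE)\|$ \\
$\eps$ & $\omega \|\Sigma\| \sqrt{(J \ttr_1^2 + JK \ttr_2^2 + K \ttr_3^2 + \log(48 / \delta)) / n}$ \\
$\eta$ & $\omega \|\Sigma\| \sqrt{(\ttr_1^2 + \ttr_2^2 \ttr_3^2 + \log(6 / \delta)) / n}$ \\
$\ttR_\delta$ & $J \ttr_1^2 + JK \ttr_2^2 + K \ttr_3^2 + \ttr_2^2 \ttr_3^2 + \log(48 / \delta)$ \\
\hline
\end{tabular}
\caption{Quantities appearing in Theorem~\ref{th:main}.}
\label{tab}
\end{table}

Our result is stated in the notation of Table~\ref{tab}. Appendix~\ref{app:sketch} outlines the argument, and Appendix~\ref{app:main} contains the proof.

\begin{Th}
\label{th:main}
Let Assumption~\ref{as} hold, let $\delta \in (0, 1)$ and $n \ge \ttR_\delta$, and suppose that
\begin{equation}
    \label{eq:gap}
    \sigma_J(\ttm_1(\cR(\Sigma))) \ge 5 \|\ttm_1(\oE)\| + 32 \eta.
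\end{equation}
Then, on an event of probability at least $1 - \delta$,
\begin{align}
    \|\widetilde\Sigma - \Sigma\|_\F & \le \bb + 46 \eps && \text{for all } T \ge 1, \label{eq:main} \\
    \|\widetilde\Sigma - \Sigma\|_\F & \le \bb + 46 \eps + 16 \sqrt J \, \eta && \text{for } T = 0. \label{eq:main0}
\end{align}
\end{Th}

Let us check that this contains the main theorem of \citet[Theorem~2.2]{patarusau25}. Besides Assumption~\ref{as} and $n \ge \ttR_\delta$, they require
\begin{align*}
    \sigma_J(\ttm_1(\cR(\Sigma))) & \ge 25 \|\ttm_1(\oE)\| + 768 \eta, \\
    \sigma_K(\ttm_3(\cR(\Sigma))) & \ge 25 \|\ttm_3(\oE)\| + 768 \omega \|\Sigma\| \sqrt{(J \ttr_1^2 + J \ttr_2^2 + \ttr_3^2 + \log(48 / \delta)) / n},
\end{align*}
and conclude that, with probability at least $1 - \delta$,
\begin{equation}
    \label{eq:source}
    \|\widetilde\Sigma - \Sigma\|_\F \le \bb + 96 \eps + \widetilde\diamondsuit_2 + \widetilde r_T,
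\end{equation}
where $\widetilde\diamondsuit_2$ and $\widetilde r_T$ are explicit nonnegative remainders. Their first condition implies \eqref{eq:gap}, and \eqref{eq:main} implies \eqref{eq:source}. So their theorem follows exactly as stated for every $T \ge 1$. This is the range treated in their proof, which involves $\widehat V_{T - 1}$. The boundary case $T = 0$ follows from \eqref{eq:main0}, because $\widetilde r_0 = (\sqrt J + \sqrt K)(\|\ttm_1(\oE)\| + 32 \eta)$. In this last formula we have restored the factor $\|\Sigma\|$ in $\eta$, which is present in their derivation of $\widetilde r_T$ but missing from their Table~1. The misprint plays no role for $T \ge 1$.

Theorem~\ref{th:main} also gives more. It needs no condition on the third unfolding, and it reaches the rate $\eps$ after one iteration, however unbalanced $\ttr_1, \ttr_2, \ttr_3$ are. Moreover, the proof shows that $\bb$ in \eqref{eq:main} can be replaced by $9 \|\oE\|_\F$; see \eqref{eq:norms} and \eqref{eq:final}.

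We close with the origin of the ingredients. The norm \eqref{eq:norm} below, and the insight that it controls HOOI from the first iteration on, come from \citet{luo21}. Bounding the part of the signal lost by a truncated SVD and dividing by the cosine of an angle are devices used by \citet{zhang18} and \citet{patarusau25}. Monotonicity of the residual is a classical feature of alternating least squares; see \citet{delathauwer00} and, for tensor trains, \citet{zhou22}. The basic inequality is standard \citep{vandegeer00}. What we add on the deterministic side is the comparison of every iterate with the single tensor $\cT^* \times_3 \widehat V_0 \widehat V_0^\top$.

On the probabilistic side, smoothing a multilinear process by randomizing its arguments is taken from the PAC-Bayesian literature \citep{catoni17, zhivotovskiy24, puchkin24}. We use the same Gaussian scales as \citet{patarusau25} and meet the same eight second moments, which we bound by one computation. Changing the measure by H\"older's inequality instead of relative entropy is also known \citep{begin16}. What we add is the normalization that makes truncation unnecessary.

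\appendix

\section{Additional notations and basic tools}

We use two textbook facts \citep[Chapter~3]{horn91}. The first is Weyl's inequality $|\sigma_k(M) - \sigma_k(M')| \le \|M - M'\|$. The second is that $U = \SVD_k(M)$ maximizes $\|U^\top M\|_\F$ over $\bbO_{m, k}$ and satisfies $\|(I - U U^\top) M\| = \sigma_{k + 1}(M)$.

We measure the noise in the norm
\begin{equation}
    \label{eq:norm}
    \|\cE\|_\M = \max\left\{ \langle \cE, \cA \rangle : \cA \in \M, \ \|\cA\|_\F = 1 \right\}.
\end{equation}
The nuclear norm of a matrix of rank at most $k$ does not exceed $\sqrt k$ times its Frobenius norm. Therefore
\begin{equation}
    \label{eq:norms}
    \|\cE\|_\M \le \min\left\{ \|\cE\|_\F, \ \sqrt J \, \|\ttm_1(\cE)\|, \ \sqrt K \, \|\ttm_3(\cE)\| \right\}.
\end{equation}

The letters $P$ and $Q$ always denote orthogonal projectors on the space of tensors of the form
\[
    P \cA = \cA \times_1 U U^\top, \quad Q \cA = \cA \times_3 V V^\top,
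    \qquad U \in \bbO_{d_1, J}, \ V \in \bbO_{d_3, K}.
\]
We write $P_t, Q_t$ for those built from $\widehat U_t, \widehat V_t$, and $P_*, Q_*$ for those built from $U^*, V^*$. Every $P$ commutes with every $Q$, so $PQ$ is an orthogonal projector as well. Mode products do not increase the ranks of unfoldings, so $P$, $Q$, $I - P$, and $I - Q$ map $\M$ into itself. In particular, $\|P \cE\|_\M \le \|\cE\|_\M$.

The next lemma is the basic inequality for least squares over $\M$.

\begin{Lem}
\label{lem:basic}
Let $\cA, \cB, \cB' \in \M$ and $\cZ = \cA + \cE$. If $\|\cZ - \cB\|_\F \le \|\cZ - \cB'\|_\F$, then
\[
    \|\cB - \cA\|_\F \le \|\cB' - \cA\|_\F + 2 \sqrt3 \, \|\cE\|_\M.
\]
\end{Lem}

\begin{proof}
Put $x = \|\cB - \cA\|_\F$ and $y = \|\cB' - \cA\|_\F$. Choose $P, Q$ with $PQ \cA = \cA$. Then
\[
    \cB - \cA = PQ (\cB - \cA) + P (I - Q) \cB + (I - P) \cB
\]
is a sum of three mutually orthogonal elements of $\M$. Hence $|\langle \cE, \cB - \cA \rangle| \le \sqrt3 \, \|\cE\|_\M \, x$, and in the same way $|\langle \cE, \cB' - \cA \rangle| \le \sqrt3 \, \|\cE\|_\M \, y$. Squaring the hypothesis and expanding, we get
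\[
    x^2 - y^2 \le 2 \langle \cE, \cB - \cA \rangle - 2 \langle \cE, \cB' - \cA \rangle \le 2 \sqrt3 \, \|\cE\|_\M \, (x + y).
\]
Divide by $x + y$; if $x + y = 0$, there is nothing to prove.
\end{proof}

\section{Proof sketch for Theorem~\ref{th:main}}
\label{app:sketch}

Condition \eqref{eq:gap} is used once, to show that $\widehat U_0 \widehat U_0^\top$ shrinks vectors of $\Img U^*$ by at most a constant factor. It follows that $Q_0 \cT^*$ lies within $4 \|\cE\|_\M$ of $\cT^*$. This does not require $\widehat V_0$ to be close to $V^*$, since the directions it misses carry little signal. Every later iterate fits $\cY$ at least as well as $Q_0 \cT^*$ does, so Lemma~\ref{lem:basic} applies to it. The outcome is the following deterministic bound, proved in Appendix~\ref{app:det}.

\begin{Th}
\label{th:det}
Let $\cY = \cT^* + \cE$, where $\cT^* \in \M$ and $\cE$ is arbitrary. Suppose that $\sigma = \sigma_J(\ttm_1(\cT^*))$ is positive and $\sigma \ge 4 \|\ttm_1(\cE)\|$. Then the output of Algorithm~\ref{alg} satisfies
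\[
    \|\widehat\cT - \cT^*\|_\F \le
    \begin{cases}
        8 \|\cE\|_\M, & T \ge 1, \\
        4 \|\cE\|_\M + 2 \sqrt J \, \|\ttm_1(\cE)\|, & T = 0.
    \end{cases}
\]
\end{Th}

It remains to bound $\|\hE\|_\M$ and $\|\ttm_1(\hE)\|$. The second quantity is a special case of the first one, for another factorization of $d$. So one inequality suffices, and we prove it in Appendix~\ref{app:conc}.

\begin{Th}
\label{th:conc}
Let Assumption~\ref{as} hold, and let $\rho_1, \rho_2, \rho_3 > 0$ be such that $\|\Tr_S(\Sigma)\| \le \rho_S \|\Sigma\|$ for all $S \subseteq [3]$, where $\rho_S = \prod_{s \in S} \rho_s$. For $\delta \in (0, 1)$, put
\[
    D = J \rho_1^2 + JK \rho_2^2 + K \rho_3^2, \qquad L = D + \log(4 / \delta).
\]
If $n \ge L$, then $\|\hE\|_\M \le 4 \sqrt2 \, \omega \|\Sigma\| \sqrt{L / n}$ with probability at least $1 - \delta$.
\end{Th}

\section{Proof of Theorem~\ref{th:main}}
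\label{app:main}

\step{Step 1. Bounding the noise.} We apply Theorem~\ref{th:conc} twice, each time with $\delta / 2$ in place of $\delta$. First, take $\rho_s = \ttr_s$, which is allowed by \eqref{eq:traces}. Then $L \le \ttR_\delta \le n$, and we obtain
\begin{equation}
    \label{eq:event1}
    \|\hE\|_\M \le 4 \sqrt2 \, \eps.
\end{equation}
Second, use the factorization $\R^d = \R^p \otimes \R^{qr} \otimes \R^1$ and the ranks $(1, 1)$. The rearranged noise is now the matrix $\ttm_1(\hE)$, up to the order of its columns, and \eqref{eq:norm} is its operator norm. By \eqref{eq:traces}, we may take $(\rho_1, \rho_2, \rho_3) = (\ttr_1, \ttr_2 \ttr_3, 1)$, so that $L = \ttr_1^2 + \ttr_2^2 \ttr_3^2 + \log(8e / \delta)$. Since $8e < 36$, we have $L \le \ttR_\delta \le n$ and $\log(8e / \delta) \le 2 \log(6 / \delta)$. This gives
\begin{equation}
    \label{eq:event2}
    \|\ttm_1(\hE)\| \le 8 \eta.
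\end{equation}
From now on we work on the event where \eqref{eq:event1} and \eqref{eq:event2} both hold. Its probability is at least $1 - \delta$.

\step{Step 2. Checking conditions of Theorem~\ref{th:det}.} By Weyl's inequality, \eqref{eq:gap}, and \eqref{eq:event2},
\[
    \sigma \ge \sigma_J(\ttm_1(\cR(\Sigma))) - \|\ttm_1(\oE)\| \ge 4 \|\ttm_1(\oE)\| + 32 \eta \ge 4 \|\ttm_1(\cE)\|.
\]
In particular, $\sigma \ge 32 \eta > 0$.

\step{Step 3. Final bound.} As $\cR$ is an isometry, $\|\widetilde\Sigma - \Sigma\|_\F \le \|\oE\|_\F + \|\widehat\cT - \cT^*\|_\F$. For $T \ge 1$, Theorem~\ref{th:det} and \eqref{eq:event1} yield
\begin{equation}
    \label{eq:final}
    \|\widetilde\Sigma - \Sigma\|_\F \le \|\oE\|_\F + 8 \|\oE\|_\M + 32 \sqrt2 \, \eps.
\end{equation}
Here $32 \sqrt2 < 46$, and $8 \|\oE\|_\M \le 4 \sqrt J \, \|\ttm_1(\oE)\| + 4 \sqrt K \, \|\ttm_3(\oE)\|$ by \eqref{eq:norms}. This proves \eqref{eq:main}. For $T = 0$, the same bounds and \eqref{eq:event2} give
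\[
    \|\widetilde\Sigma - \Sigma\|_\F \le \|\oE\|_\F + 4 \sqrt K \, \|\ttm_3(\oE)\| + 16 \sqrt2 \, \eps + 2 \sqrt J \, \|\ttm_1(\oE)\| + 16 \sqrt J \, \eta,
\]
which implies \eqref{eq:main0}. \qed

\section{Proof of Theorem~\ref{th:det}}
\label{app:det}

We have $\widehat\cT = P_T Q_T \cY$ and
$\|PQ \cY\|_\F = \|U^\top \ttm_1(\cY \times_3 V^\top)\|_\F = \|V^\top \ttm_3(\cY \times_1 U^\top)\|_\F$.
Thus each SVD after the first one maximizes $\|PQ \cY\|_\F$ over one projector while the other is fixed:
\begin{equation}
    \label{eq:opt}
    \|P_t Q_t \cY\|_\F \ge \|P_t Q \cY\|_\F, \qquad
    \|P_{t + 1} Q_t \cY\|_\F \ge \|P Q_t \cY\|_\F
    \qquad \text{for all } P, Q, \text{ and } t \ge 0.
\end{equation}
We combine this with a consequence of Pythagoras' theorem: for any orthogonal projectors $\Pi$ and $\Pi'$,
\begin{equation}
    \label{eq:pyth}
    \|\Pi \cZ\|_\F \ge \|\Pi' \cZ\|_\F
    \quad \Longrightarrow \quad
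    \|\cZ - \Pi \cZ\|_\F \le \|\cZ - \cB'\|_\F \ \text{ for all } \cB' \in \Img \Pi'.
\end{equation}

\step{Step 1. The first SVD.} Let $\Pi_\perp = I - \widehat U_0 \widehat U_0^\top$. Since $\ttm_1(\cT^*)$ has rank $J$, Weyl's inequality gives
\begin{equation}
    \label{eq:first}
    \|\Pi_\perp \ttm_1(\cT^*)\| \le \sigma_{J + 1}(\ttm_1(\cY)) + \|\ttm_1(\cE)\| \le 2 \|\ttm_1(\cE)\| \le \sigma / 2.
\end{equation}
Every $u \in \Img U^*$ can be written as $\ttm_1(\cT^*) x$ with $\|x\| \le \|u\| / \sigma$. Hence $\|\Pi_\perp u\| \le \|u\| / 2$, that is, $\|\widehat U_0 \widehat U_0^\top u\|^2 \ge \frac34 \|u\|^2$. Summing over mode-1 fibers, we obtain
\begin{equation}
    \label{eq:angle}
    \|\cA\|_\F \le \frac{2}{\sqrt3} \, \|P_0 \cA\|_\F \quad \text{for all } \cA \in \Img P_*.
\end{equation}

\step{Step 2. The second SVD.} Let $\cZ = P_0 \cY = P_0 \cT^* + P_0 \cE$. By \eqref{eq:opt}, $\|Q_0 \cZ\|_\F \ge \|Q_* \cZ\|_\F$. Since $P_0 \cT^* \in \Img Q_*$, \eqref{eq:pyth} shows that Lemma~\ref{lem:basic} applies with $\cB = Q_0 \cZ$ and $\cA = \cB' = P_0 \cT^*$. It gives
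\begin{equation}
    \label{eq:second}
    \|P_0 Q_0 \cY - P_0 \cT^*\|_\F \le 2 \sqrt3 \, \|P_0 \cE\|_\M \le 2 \sqrt3 \, \|\cE\|_\M.
\end{equation}
The projector $I - Q_0$ maps the tensor on the left to $-P_0 (I - Q_0) \cT^*$. As $(I - Q_0) \cT^* \in \Img P_*$, inequalities \eqref{eq:angle} and \eqref{eq:second} imply
\begin{equation}
    \label{eq:competitor}
    \|Q_0 \cT^* - \cT^*\|_\F \le \frac{2}{\sqrt3} \, \|P_0 (I - Q_0) \cT^*\|_\F \le 4 \|\cE\|_\M.
\end{equation}

\step{Step 3. Final bound.} Let $T \ge 1$. By \eqref{eq:opt},
\[
    \|P_T Q_T \cY\|_\F \ge \|P_T Q_{T - 1} \cY\|_\F \ge \dots \ge \|P_1 Q_0 \cY\|_\F \ge \|P_* Q_0 \cY\|_\F.
\]
Since $Q_0 \cT^* \in \Img (P_* Q_0)$, \eqref{eq:pyth} gives $\|\cY - \widehat\cT\|_\F \le \|\cY - Q_0 \cT^*\|_\F$. By Lemma~\ref{lem:basic} and \eqref{eq:competitor},
\[
    \|\widehat\cT - \cT^*\|_\F \le \|Q_0 \cT^* - \cT^*\|_\F + 2 \sqrt3 \, \|\cE\|_\M \le (4 + 2 \sqrt3) \|\cE\|_\M \le 8 \|\cE\|_\M.
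\]
For $T = 0$, add to \eqref{eq:second} the bound $\|P_0 \cT^* - \cT^*\|_\F \le 2 \sqrt J \, \|\ttm_1(\cE)\|$. It follows from \eqref{eq:first}, because $\Pi_\perp \ttm_1(\cT^*)$ has rank at most $J$. \qed

\section{Proof of Theorem~\ref{th:conc}}
\label{app:conc}

\step{Step 1. Normalizing the process.} For any tensor $\cA \in \R^{d_1 \times d_2 \times d_3}$, let $N = \Sigma^{1/2} \cR^{-1}(\cA) \Sigma^{1/2}$. With $\bxi_i = \Sigma^{-1/2} \bX_i$, we write
\[
    \langle \hE, \cA \rangle = \frac1n \sum_{i = 1}^n \left( \bxi_i^\top N \bxi_i - \Tr(N) \right) = g(\cA) \, h(\cA),
    \qquad g(\cA) = \|N\|_\F.
\]
This defines $h(\cA)$, which we set to zero if $N = 0$. The scale $g$ does not depend on the sample. Put $\lambda = \sqrt{nL} / \omega$. Since $L \le n$, the matrices $\pm \lambda N / (n \|N\|_\F)$ have Frobenius norm $\lambda / n \le 1 / \omega$. So Assumption~\ref{as} and independence give
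\begin{equation}
    \label{eq:mgf}
    \E \cosh(\lambda h(\cA)) \le e^{\lambda^2 \omega^2 / n} = e^L \quad \text{for every tensor } \cA.
\end{equation}

\step{Step 2. Gaussian smoothing.} For $\theta = (\theta_1, \theta_2, \theta_3)$ in the Euclidean space $\R^{d_1 \times J} \times \R^{J \times d_2 \times K} \times \R^{d_3 \times K}$, define
\[
    \cA(\theta) = \frac{\theta_2 \times_3 \theta_3 \times_1 \theta_1}{\sqrt{JK} \, \rho_1 \rho_2 \rho_3},
\]
and abbreviate $g(\cA(\theta))$ and $h(\cA(\theta))$ to $g(\theta)$ and $h(\theta)$. Let $\gamma = (\gamma_1, \gamma_2, \gamma_3)$ be a standard Gaussian vector in this space, independent of the sample, and let $\E_\gamma$ be the expectation over $\gamma$ alone. By \eqref{eq:mgf}, Fubini's theorem, and Markov's inequality, with probability at least $1 - \delta$,
\begin{equation}
    \label{eq:good}
    \E_\gamma \cosh(\lambda h(\gamma)) \le e^L / \delta.
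\end{equation}
Fix a sample satisfying \eqref{eq:good}, and take any element $\cW \times_3 V \times_1 U$ of $\M$ of unit norm, where $U \in \bbO_{d_1, J}$, $V \in \bbO_{d_3, K}$, and $\|\cW\|_\F = 1$. It equals $\cA(\theta)$ for
\[
    \theta = \big( \rho_1 U, \ \sqrt{JK} \rho_2 \cW, \ \rho_3 V \big), \qquad \|\theta\|^2 = D.
\]
The map $\cA(\cdot)$ is trilinear, so $\cA(\theta) = \E_\gamma \cA(\theta + \gamma)$. By the Cauchy--Schwarz inequality,
\begin{equation}
    \label{eq:cs}
    \langle \hE, \cA(\theta) \rangle = \E_\gamma \big[ g(\theta + \gamma) h(\theta + \gamma) \big] \le G H,
\end{equation}
where $G = (\E_\gamma g^2(\theta + \gamma))^{1/2}$ and $H = (\E_\gamma h^2(\theta + \gamma))^{1/2}$.

\step{Step 3. Bounding $H$.} The law of $\theta + \gamma$ has density $e^{\langle \theta, \cdot \rangle - D / 2}$ with respect to the law of $\gamma$, and the second moment of this density is $e^D$. The function $x \mapsto \cosh(\lambda \sqrt x / 2)$ is convex on $[0, \infty)$, being a power series with nonnegative coefficients. Hence the Jensen and Cauchy--Schwarz inequalities give
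\[
    \frac14 e^{\lambda H} \le \cosh^2 \frac{\lambda H}{2}
    \le \left( \E_\gamma \cosh \frac{\lambda h(\theta + \gamma)}{2} \right)^2
    \le e^D \, \E_\gamma \cosh^2 \frac{\lambda h(\gamma)}{2}
    \le \frac{e^{D + L}}{\delta}.
\]
The last inequality uses $\cosh^2(x / 2) \le \cosh x$ and \eqref{eq:good}. Thus $\lambda H \le 2L$, that is, $H \le 2 \omega \sqrt{L / n}$.

\step{Step 4. Bounding $G$.} With $M = \cR^{-1}(\cA)$, we have
\[
    g^2(\cA) = \sum_{i, j, i', j'} \Sigma_{i i'} \Sigma_{j j'} M_{ij} M_{i' j'} = \langle \cA, C \cA \rangle,
\]
where $C$ is $\Sigma \otimes \Sigma$ with its indices regrouped by modes. By trilinearity, $\cA(\theta + \gamma) = \sum_{S \subseteq [3]} \cA_S / \rho_S$. Here $\cA_S$ is obtained from $\cW \times_3 V \times_1 U$ by substituting $\gamma_1$ for $U$ if $1 \in S$, $\gamma_2 / \sqrt{JK}$ for $\cW$ if $2 \in S$, and $\gamma_3$ for $V$ if $3 \in S$. If $s$ belongs to exactly one of $S$ and $S'$, then $\langle \cA_S, C \cA_{S'} \rangle$ is linear in $\gamma_s$ and has mean zero. Therefore
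\begin{equation}
    \label{eq:sum}
    G^2 = \sum_{S \subseteq [3]} \rho_S^{-2} \, \E_\gamma \langle \cA_S, C \cA_S \rangle.
\end{equation}

Fix $S$. Cut $\cA_S$ into vectors $z_a$ by freezing its indices $a = (a_s)_{s \in S}$ in the modes from $S$, and cut $C$ into the matching blocks $C_{ab}$. (For $S = \varnothing$ there is one vector and one block.) We make three observations.
\begin{itemize}
    \item The $z_a$ are identically distributed, and $\E_\gamma z_a z_b^\top = 0$ for $a \ne b$. Indeed, for each $s \in S$, the vector $z_a$ depends on $\gamma_s$ only through its $a_s$-th slice, and does so linearly. These slices (rows of $\gamma_1$ and $\gamma_3$, and $J \times K$ layers of $\gamma_2$) are independent and standard Gaussian.
    \item $\E_\gamma \|z_a\|^2 = 1$. Indeed, the middle factor of $z_a$ is either $\cW$ or one layer of $\gamma_2 / \sqrt{JK}$, and both have mean squared norm one. Each outer factor $B$ is $U$, $V$, or an independent standard Gaussian row. In all cases $\E_\gamma B^\top B = I$, so multiplication by $B$ preserves the mean squared norm.
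    \item $\sum_a C_{aa}$ is $\Tr_S(\Sigma) \otimes \Tr_S(\Sigma)$ with its indices regrouped. Indeed, it is the sum of $\Sigma_{i i'} \Sigma_{j j'}$ over $i_s = i_s'$ and $j_s = j_s'$ for $s \in S$.
\end{itemize}
Writing $z$ for any one of the $z_a$, we conclude that
\[
    \E_\gamma \langle \cA_S, C \cA_S \rangle = \sum_{a, b} \E_\gamma \, z_a^\top C_{ab} z_b
    = \E_\gamma \, z^\top \Big( \sum_a C_{aa} \Big) z
    \le \|\Tr_S(\Sigma)\|^2 \le \rho_S^2 \|\Sigma\|^2.
\]
The sum \eqref{eq:sum} has eight terms, so $G^2 \le 8 \|\Sigma\|^2$.

\step{Step 5. Final bound.} Substituting the bounds on $G$ and $H$ into \eqref{eq:cs}, we get
\[
    \langle \hE, \cA(\theta) \rangle \le 4 \sqrt2 \, \omega \|\Sigma\| \sqrt{L / n}.
\]
The event \eqref{eq:good} does not depend on $\theta$, so on this event the bound holds for all elements of $\M$ of unit norm. \qed

\end{document}
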